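\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}

\title{A short proof of exponential stability for nonautonomous linear systems with infinite delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Faria's exponential stability theorem for diagonally dominant linear systems with infinite delay and possibly unbounded coefficients. The equation is evaluated at a single instant, and the infinite memory is controlled by the convexity of the exponential. The proof also shows that the hypothesis on the delay kernels is superfluous in each weighted phase space where exponential stability in norm is possible. From the same starting point we obtain the companion theorem for delayed diagonal terms, under a weaker restriction on the delays.
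\end{abstract}

\section{Introduction}

This paper concerns the linear system of delay differential equations
\begin{equation}\label{sys}
x'(t)=-D(t)x(t)+L(t)x_t,\qquad t\ge 0,
\end{equation}
where $D(t)$ is an $n\times n$ matrix, $x_t(s)=x(t+s)$ for $s\le0$, and $L(t)$ is a bounded linear operator on a weighted space of continuous functions on $(-\infty,0]$. The main theorem of Faria \cite[Theorem 3.1]{F} gives uniform exponential decay when the diagonal of $D(t)$ dominates all the other terms and the delay kernels have an exponential moment. Both the coefficients and the delays may be unbounded.

The proof in \cite{F} rests on three lemmas. The first bounds the solutions by variation of constants. The second applies this bound to a new system, obtained by an exponential change of variables. The third controls the transformed operators by an equicontinuity argument. The two cases of the theorem are then treated separately. We know of no other proof in this generality. Ngoc and Tinh \cite{NT} require autonomous majorants for the coefficients, and Ngoc et al.\ \cite{N19} require finite delay. Among recent works, Berezansky and Braverman \cite{BB} treat bounded Volterra operators through a Bohl--Perron theorem, while Li and Li \cite{LL} iterate an integral inequality for unbounded delays whose initial data lie on a compact interval.

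Our proof needs no integral formula, transformed system or equicontinuity. Both cases of the theorem reduce to one inequality between row sums, $d_i\ge(1+\ve)a_i+\ve$. If a solution does not decay at a small rate $\delta<\ve$, then at some instant a normalized component satisfies
\[
-\delta\le x_i'(t)\le -d_i(t)+(1+\ve)a_i(t)\le-\ve ,
\]
which is absurd. The factor $1+\ve$ comes from the inequality $\e^{\delta h}\le1+(\delta/\gamma)\e^{\gamma h}$.

Examining the first contact with a barrier is a classical idea, due to Razumikhin \cite{R}, Driver \cite{D} and Halanay \cite{H}. It underlies the comparison method of \cite{NT,N19}, and Faria and Oliveira \cite{FO} used it in weighted phase spaces. What we add is that, together with the convexity inequality, it yields the whole theorem in one step.

One point in the statement needs care. Exponential stability is defined in \cite{F} by an estimate for $\|x_t\|$, whereas the proof there estimates $|x(t)|$. We prove the estimate for $|x(t)|$ for every weight. We prove the estimate for $\|x_t\|$ for every weight with uniformly fading memory, and then no hypothesis on the kernels is needed. For the remaining weights, no system satisfies the estimate for $\|x_t\|$. Throughout, references to \cite{F} are to its arXiv version.

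Section 2 fixes the setting, and Section 3 proves the main theorem. Section 4 treats its counterpart for delayed diagonal terms \cite[Theorem 4.1]{F}. The examples in Section 5 show the role of the hypotheses.

\section{Phase space and notation}

As in \cite{F}, let $g:(-\infty,0]\to[1,\infty)$ be continuous and nonincreasing, with $g(0)=1$, $g(-\infty)=\infty$, and $g(s+u)/g(s)\to1$ uniformly in $s$ as $u\to0^-$. With $|\cdot|$ the maximum norm of $\R^n$, the phase space is
\[
\cC=C_g^0=\Big\{\phi\in C((-\infty,0];\R^n):\lim_{s\to-\infty}\frac{|\phi(s)|}{g(s)}=0\Big\},
\qquad \|\phi\|=\sup_{s\le0}\frac{|\phi(s)|}{g(s)}.
\]
A solution with initial time $\sigma$ is a continuous function $x:\R\to\R^n$ with $x_\sigma\in\cC$ that is differentiable and satisfies the equation on $(\sigma,\infty)$; see \cite{HMN} for existence and uniqueness. Inequalities between vectors are componentwise, and $\mathbf 1=(1,\dots,1)$.

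By the Riesz representation theorem, the components of $L(t)$ are given by measures $\eta_{ij}(t)$ on $(-\infty,0]$:
\[
L_i(t)\phi=\sum_jL_{ij}(t)\phi_j=\sum_j\int\phi_j\,d\eta_{ij}(t),\qquad
a_{ij}(t):=\|L_{ij}(t)\|=\int g\,d|\eta_{ij}(t)|.
\]
We put $A(t)=[a_{ij}(t)]$ and $a_i(t)=\sum_ja_{ij}(t)$.

\begin{defn}
A system has \textbf{exponential decay} if there are $K\ge1$, $\delta>0$ and $T\ge0$ such that every solution with initial time $\sigma\ge T$ satisfies
\begin{equation}\label{decay}
|x(t)|\le K\e^{-\delta(t-\sigma)}\|x_\sigma\|,\qquad t\ge\sigma .
\end{equation}
It is \textbf{exponentially asymptotically stable} if this holds with $\|x_t\|$ in place of $|x(t)|$.
\end{defn}

To pass from values to histories, we use the continuous function
\[
g_\delta(s)=\max_{0\le h\le -s}\e^{\delta h}g(s+h)\ \le\ \e^{-\delta s}g(s),\qquad s\le0 .
\]
If $\|x_\sigma\|\le N\e^{-\delta\sigma}$ and $|x(u)|\le N\e^{-\delta u}$ on $[\sigma,t]$, the choice $h=\min\{-s,t-\sigma\}$ shows that
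\begin{equation}\label{hist}
|x(t+s)|\le N\e^{-\delta t}g_\delta(s),\qquad s\le0 .
\end{equation}

The two notions of decay are linked by the uniform fading memory condition (cf.\ \cite{HMN}), which holds for instance for $g(s)=\e^{-\gamma s}$:
\begin{itemize}
\item[(U)] $g_\gamma\le Cg$ for some constants $\gamma,C>0$.
\end{itemize}

\begin{rmk}\label{rmkU}
\emph{A system with exponential decay is exponentially asymptotically stable if and only if {\rm(U)} holds.} Indeed, under (U) we may assume $\delta\le\gamma$, so that $g_\delta\le Cg$, and apply \eqref{hist} with $N=K\e^{\delta\sigma}\|x_\sigma\|$. Conversely, given $0\le h\le-s$, choose $x_\sigma$ of compact support with $\|x_\sigma\|=1$ and $|x_\sigma(s+h)|=g(s+h)$. Whatever the equation, $\|x_{\sigma+h}\|\ge g(s+h)/g(s)$. So the estimate for $\|x_t\|$ forces $g_\delta\le Kg$.
\end{rmk}

\section{Systems with instantaneous diagonal dominance}

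Let $D(t)=[d_{ij}(t)]$, and let $\widehat D(t)$ have diagonal entries $d_{ii}(t)$ and off-diagonal entries $-|d_{ij}(t)|$. We label the hypotheses after their counterparts in \cite{F}:
\begin{itemize}
\item[(H1)] $D(t)$ and $(t,\phi)\mapsto L(t)\phi$ are continuous;
\item[(H3$'$)] there are $\gamma,C>0$ with $\int\e^{-\gamma s}g(s)\,d|\eta_{ij}(t)|(s)\le Ca_{ij}(t)$ for all $i,j,t$;
\item[(H4)] there are a vector $v>0$ and $m>0$ with $(\widehat D(t)-A(t))v\ge m\mathbf 1$ for large $t$;
\item[(H5)] there are a vector $v>0$ and $\alpha>1$ with $\widehat D(t)v\ge\alpha A(t)v$ for large $t$.
\end{itemize}
Hypothesis (H3) of \cite{F} bounds the normalized measures $|\eta_{ij}(t)|/a_{ij}(t)$ by fixed measures for which some $\e^{-\gamma s}g(s)$ is integrable. It therefore implies (H3$'$). Boundedness of the delays also implies (H3$'$).

The only lemma does not involve the equation.

\begin{lem}\label{lem}
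Let $K\ge1$ and $\delta>0$, and suppose that a solution $x$ violates \eqref{decay}. Then, after multiplying $x$ by a nonzero constant, there are $t>\sigma$ and $i$ such that
\[
x_i(t)=1,\qquad K\|x_\sigma\|\le\e^{\delta(t-\sigma)},\qquad
|x(u)|\le\e^{\delta(t-u)}\ \text{ on }[\sigma,t],\qquad x_i'(t)\ge-\delta .
\]
\end{lem}

\begin{proof}
On $[\sigma,\infty)$, the function $f(u)=\e^{\delta u}|x(u)|$ takes a value $N>K\e^{\delta\sigma}\|x_\sigma\|\ge f(\sigma)$. Let $t$ be the first time it does so, choose $i$ with $|x_i(t)|=|x(t)|$, and divide $x$ by $x_i(t)$. This turns $N$ into $\e^{\delta t}$ and gives the first three assertions. The last follows because $x_i(u)\le\e^{\delta(t-u)}$ on $[\sigma,t]$, with equality at $u=t$.
\end{proof}

\begin{thm}\label{main}
Assume {\rm(H1)}, either {\rm(H3$'$)} or {\rm(U)}, and one of the following:
\begin{itemize}
\item[(i)] {\rm(H4)} holds and the functions $a_{ij}$ are bounded;
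\item[(ii)] {\rm(H5)} holds, with $\liminf_{t\to\infty}(\widehat D(t)v)_i>0$ for every $i$.
\end{itemize}
Then \eqref{sys} has exponential decay. It is exponentially asymptotically stable exactly when $g$ satisfies {\rm(U)}.
\end{thm}

\begin{proof}
Replacing $x_i$ by $x_i/v_i$ multiplies $d_{ij}$, $\eta_{ij}$ and $a_{ij}$ by $v_j/v_i$, so we may assume $v=\mathbf 1$. Put $d_i=d_{ii}-\sum_{j\ne i}|d_{ij}|$. There are $\ve>0$ and $T$ such that, for all $i$,
\begin{equation}\label{dom}
d_i(t)-a_i(t)\ge\ve\,(1+a_i(t)),\qquad t\ge T .
\end{equation}
This is clear under (i). Under (ii), for large $t$ we have $d_i\ge m$ for some $m>0$, and $d_i-a_i\ge(1-\alpha^{-1})d_i\ge(1-\alpha^{-1})\max\{m,a_i\}$.

Each of (H3$'$) and (U) gives $\int g_\gamma\,d|\eta_{ij}(t)|\le Ca_{ij}(t)$. For $0<\delta\le\gamma$, convexity gives $\e^{\delta h}\le1+(\delta/\gamma)\e^{\gamma h}$. Hence $g_\delta\le g+(\delta/\gamma)g_\gamma$, and
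\begin{equation}\label{mom}
\sum_j\int g_\delta\,d|\eta_{ij}(t)|\le(1+C\delta/\gamma)\,a_i(t).
\end{equation}

Fix $0<\delta<\min\{\ve,\gamma,\ve\gamma/C\}$. Suppose that \eqref{decay} fails with $K=1$ for some solution with $\sigma\ge T$, and take $t,i$ from Lemma \ref{lem}. Then $|x(t)|=x_i(t)=1$, and $|x(t+s)|\le g_\delta(s)$ by \eqref{hist}. The $i$th equation at time $t$, with \eqref{mom} and \eqref{dom}, yields
\begin{equation}\label{end}
-\delta\le x_i'(t)\le-d_i(t)+\sum_j\int g_\delta\,d|\eta_{ij}(t)|\le-d_i(t)+(1+\ve)a_i(t)\le-\ve ,
\end{equation}
a contradiction. The last assertion is Remark \ref{rmkU}.
\end{proof}

For exponential weights, dominance alone is enough.

\begin{cor}\label{cor}
If $g(s)=\e^{-\gamma s}$, then {\rm(H1)} and {\rm(H4)} imply that \eqref{sys} is exponentially asymptotically stable.
\end{cor}

\begin{proof}
Take $v=\mathbf 1$ and $0<\delta<\min\{m,\gamma\}$. Now $g_\delta=g$, so the first two inequalities of \eqref{end} give the contradiction $-\delta\le-d_i(t)+a_i(t)\le-m$.
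\end{proof}

\begin{rmk}
The proof also covers Carath\'eodory solutions, which satisfy the equation outside a null set $Z$. In Lemma \ref{lem}, $f$ is then locally absolutely continuous, so $f(Z)$ is null. Since $N$ is free to vary in an interval, we can choose $N\notin f(Z)$, and then $t\notin Z$.
\end{rmk}

\begin{rmk}
The asymptotic criterion \cite[Theorem 3.3]{F} follows in the same way. There the $\eta_{ij}(t)$ are supported in $[-\tau(t),0]$ and, after rescaling,
\[
d_i(t)\ge\rho(t)+a_i(t)\exp\int_{t-\tau(t)}^t\rho,\qquad t\ge T,
\]
where $\rho\ge0$ is locally integrable and $\int_0^\infty\rho=\infty$. For $\sigma\ge T$ and $\ve>0$, use $f(u)=|x(u)|\exp\int_\sigma^u(\rho-\ve)$ in Lemma \ref{lem}, avoiding a null set as above. If $f$ exceeds $\|x_\sigma\|$, we get $x_i'(t)\ge\ve-\rho(t)$ and $|x(t+s)|\le g(s)\exp\int_{t+s}^t\rho$. But then the equation gives $x_i'(t)\le-\rho(t)$. Letting $\ve\to0$, we conclude that $|x(t)|\le\|x_\sigma\|\exp(-\int_\sigma^t\rho)$ for all $t\ge\sigma$.
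\end{rmk}

\section{Systems with delayed diagonal terms}

We turn to the system
\begin{equation}\label{sys2}
x_i'(t)=-\sum_{k=1}^pd_i^k(t)\,\ell_i^k(t)x_{i,t}+L_i(t)x_t,\qquad i=1,\dots,n,
\end{equation}
under the following hypothesis:
\begin{itemize}
\item[(H1*)] $\ell_i^k(t)$ is integration against a probability measure on $[-\tau_i^k(t),0]$, where $0\le\tau_i^k(t)\le r$; the functions $d_i^k$, $\tau_i^k$, $(t,\psi)\mapsto\ell_i^k(t)\psi$ and $(t,\phi)\mapsto L(t)\phi$ are continuous.
\end{itemize}
The coefficients $d_i^k$ may change sign. In this section we write
\[
d_i=\sum_kd_i^k,\qquad b_i=\sum_k|d_i^k|,\qquad
c_i(t)=\sum_k|d_i^k(t)|\int_{t-\tau_i^k(t)}^tb_i(u)\,du\quad(t\ge r).
\]

\begin{thm}\label{second}
Assume {\rm(H1*)} and either {\rm(H3$'$)} or {\rm(U)}. Suppose that there are $m>0$, $\alpha>1$, $T\ge r$ and a vector $v>0$ such that
\begin{equation}\label{dom2}
d_i(t)\ge m,\qquad d_i(t)v_i\ge\alpha\Big(c_i(t)v_i+\sum_ja_{ij}(t)v_j\Big)
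\end{equation}
for all $i$ and $t\ge T$. Then the conclusions of Theorem \ref{main} hold for \eqref{sys2}.
\end{thm}

\begin{proof}
Rescaling does not change $d_i$ or $c_i$, so let $v=\mathbf 1$. Fix $0<\ve<1/4$ with $\kappa:=1+2\ve<\alpha$. Put $R=r+3/m$ and $K=2g(-R)/\ve$, and choose $\delta\in(0,\gamma]$ with
\[
\e^{\delta R}(1+C\delta/\gamma)\le1+\ve,\qquad 2\delta\le(1-\kappa/\alpha)m .
\]
Suppose that \eqref{decay} fails for some solution with $\sigma\ge T$, and take $t,i$ from Lemma \ref{lem}. Write $y=x_i$, drop the index $i$ from the coefficients, and let $J=[t-R,t]$. For $u\in J$, the lemma, \eqref{hist} and \eqref{mom} give
\begin{equation}\label{window}
|y(u)|\le\ve\ \text{ if }u\le\sigma;\qquad
|y(u)|\le1+\ve,\ \ |L_i(u)x_u|\le(1+\ve)a(u)\ \text{ if }u\ge\sigma .
\end{equation}
It suffices to show that
\begin{equation}\label{claim}
|1-y(u)|\le H(u):=\kappa\int_{\max\{u,\sigma\}}^tb,\qquad u\in J,
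\end{equation}
for then the equation at time $t$ gives the contradiction
\[
-\delta\le y'(t)=-d+\sum_kd^k\ell^k(1-y_t)+L_ix_t\le-d+\kappa(c+a)\le-(1-\kappa/\alpha)m\le-2\delta .
\]

One half of \eqref{claim} is immediate: $y(u)-1<0$ if $u\le\sigma$, and otherwise $y(u)-1\le\e^{\delta(t-u)}-1\le2\delta(t-u)\le H(u)$, since $b\ge m$.

For the other half, put $z=1+\ve-y$, so that $0\le z\le2+2\ve$ on $J$. We must show that $z-H\le\ve$. Suppose instead that $z-H$ has maximum $Y>\ve$ on $J$, attained at $u_0$, and let $u_1=\max\{u_0,\sigma\}$. Since $m(t-u_1)\le H(u_0)<z(u_0)<3$, we have $[u_1-r,t]\subset J$. So for $u\in(u_1,t]$ and $-\tau^k(u)\le s\le0$,
\[
0\le z(u+s)\le Y+H(u+s)\le Y+H(u)+\kappa\int_{u-\tau^k(u)}^ub .
\]
By \eqref{window} and the inequality $d-a\ge\kappa c$, at every $u\in(u_1,t]$ we obtain
\[
y'=\sum_kd^k\ell^kz_u-(1+\ve)d+L_ix_u\le b\,(Y+H)+\kappa c-(1+\ve)(d-a)\le b\,(Y+H).
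\]
On $[u_1,t]$ the function $Y+H$ has derivative $-\kappa b$ and decreases from $z(u_0)$ to $Y>\ve$. Also $y(t)-y(u_1)=z(u_1)-\ve$. Integration therefore gives
\[
2\kappa\,(z(u_1)-\ve)\le z(u_0)^2-\ve^2 .
\]
If $u_1=u_0$, division by $z(u_0)-\ve>0$ gives $2+4\ve\le z(u_0)+\ve\le2+3\ve$, which is false. If $u_0<\sigma=u_1$, then $z(u_1)\ge1$ and $z(u_0)\le\kappa$ by \eqref{window}. Hence $2(1-\ve)\le\kappa$, contrary to $\ve<1/4$. This proves \eqref{claim}, and with it exponential decay. Remark \ref{rmkU} gives the assertion about $\|x_t\|$.
\end{proof}

\begin{rmk}
Theorem \ref{second} contains \cite[Theorem 4.1]{F}. Case (ii) of that theorem is \eqref{dom2} with a larger function $c_i^\tau$ in place of $c_i$, obtained by replacing the integrand $b_i$ by $\sum_l|d_i^l|\,g(-\tau_i^l)+\sum_ja_{ij}$. Its case (i) asks for bounded coefficients and a positive lower bound for $(d_i-c_i^\tau)v_i-\sum_ja_{ij}v_j$, which implies case (ii).

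The proof above also takes care of two points left open in \cite[Lemma 4.1]{F}. First, $c_i^\tau$, unlike $c_i$, is changed by the reduction to $v=\mathbf 1$. Second, the equation cannot be used to estimate $x'$ before the initial time.
\end{rmk}

\begin{rmk}
For scalar equations with $L=0$, discrete delays and bounded coefficients, \eqref{dom2} is a known test of Berezansky and Braverman; see \cite[Section 3.1]{BBD}. The integration at the end of the proof is in the spirit of the $3/2$-stability theorems \cite{Y,STZ}, which give better constants for more special equations.
\end{rmk}

\section{Examples}

\begin{exmp}
The weight $g(s)=1-s$ does not satisfy (U). The equation $x'=-x$ meets all the hypotheses of \cite[Theorem 3.1]{F}, yet by Remark \ref{rmkU} it is not exponentially asymptotically stable in this space. Thus the two conclusions of Theorem \ref{main} must be kept apart.

In the same space, the equation
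\[
x'(t)=-x(t)+\int_{-\infty}^0(1-s)^{-4}x(t+s)\,ds
\]
satisfies (H1) and condition (i), with $a_{11}=1/2$. The solution with $x_\sigma\equiv1$ stays positive, so $x'(t)\ge-x(t)+\frac13(1+t-\sigma)^{-3}$, and it does not decay exponentially. Hence (H3$'$) and (U) cannot both be omitted.
\end{exmp}

\begin{exmp}
Let $g(s)=\max\{1,\e^{-s-1}\}$ and $a(t)=\e^t/(\e-1)$. For
\[
x'(t)=-(1+a(t))x(t)+a(t)x(t-1),
\]
conditions (H1), (H3$'$), (H4) and (U) all hold. However, $1+\e^{-t}$, continued as a constant to the left of $\sigma-1$, is a solution. So Corollary \ref{cor} does not extend to all weights satisfying (U). Moreover, boundedness of the $a_{ij}$ cannot in general be dropped from Theorem \ref{main}(i) even for finite delay, contrary to the comment following the proof of \cite[Theorem 3.1]{F}.
\end{exmp}

\begin{exmp}
Let $g(s)=\e^{-\gamma s}$, and consider the scalar equation $x'(t)=-x(t-\tau)+L(t)x_t$, with $L$ continuous and $\|L(t)\|\equiv a$. Theorem \ref{second} gives exponential asymptotic stability whenever $\tau+a<1$. The criterion \cite[Theorem 4.1]{F} requires (H3) and $\tau(\e^{\gamma\tau}+a)+a<1$.
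\end{exmp}

\begin{thebibliography}{99}

\bibitem{BB} L. Berezansky and E. Braverman, On exponential stability of generalized linear functional differential equations, arXiv:2610.22696 (2026).

\bibitem{BBD} L. Berezansky, E. Braverman and A. Domoshnitsky, On exponential stability of linear and nonlinear delay differential equations: a review and new results, arXiv:2601.03454 (2026).

\bibitem{D} R. D. Driver, Existence and stability of solutions of a delay-differential system, \emph{Arch. Rational Mech. Anal.} 10 (1962), 401--426.

\bibitem{F} T. Faria, Stability for nonautonomous linear differential systems with infinite delay, \emph{J. Dynam. Differential Equations} 34 (2022); arXiv:2001.08544.

\bibitem{FO} T. Faria and J. J. Oliveira, General criteria for asymptotic and exponential stabilities of neural network models with unbounded delays, \emph{Appl. Math. Comput.} 217 (2011), 9646--9658.

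\bibitem{H} A. Halanay, \emph{Differential Equations: Stability, Oscillations, Time Lags}, Academic Press, New York, 1966.

\bibitem{HMN} Y. Hino, S. Murakami and T. Naito, \emph{Functional Differential Equations with Infinite Delay}, Lecture Notes in Math. 1473, Springer, Berlin, 1991.

\bibitem{LL} M. Li and D. Li, A retarded Gronwall--Bellman-type inequality with unbounded time-varying delay and its applications in stability analysis, arXiv:2612.31977 (2026).

\bibitem{NT} P. H. A. Ngoc and C. T. Tinh, Explicit criteria for exponential stability of time-varying systems with infinite delay, \emph{Math. Control Signals Systems} 28 (2016), doi:10.1007/s00498-015-0159-9.

\bibitem{N19} P. H. A. Ngoc et al., Novel criteria for exponential stability of linear non-autonomous functional differential equations, \emph{J. Syst. Sci. Complex.} 32 (2019), doi:10.1007/s11424-018-7156-2.

\bibitem{R} B. S. Razumikhin, On the stability of systems with a delay (in Russian), \emph{Prikl. Mat. Mekh.} 20 (1956), 500--512.

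\bibitem{STZ} J. W.-H. So, X. Tang and X. Zou, Stability in a linear delay system without instantaneous negative feedback, \emph{SIAM J. Math. Anal.} 33 (2002), 1297--1304.

\bibitem{Y} T. Yoneyama, On the $3/2$ stability theorem for one-dimensional delay-differential equations, \emph{J. Math. Anal. Appl.} 125 (1987), 161--173.

\end{thebibliography}

\end{document}
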